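\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\renewcommand{\labelenumi}{(\arabic{enumi})}

\newcommand{\new}[1]{\textbf{\textit{#1}}}
\newcommand{\kk}{\Bbbk}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ab}{\mathfrak{a}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\hAss}{\mathsf{Ass}_\infty}
\newcommand{\hLie}{\mathsf{Lie}_\infty}
\newcommand{\Com}{\mathsf{Com}}
\newcommand{\Ucl}{U_{\mathrm{cl}}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sgn}{sgn}

\title{\textsc{An elementary proof of the derived\\ Poincar\'e--Birkhoff--Witt theorem}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
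We give a short proof of the theorem of Khoroshkin and Tamaroff that the Lada--Markl envelope $U(\g)$ of an $L_\infty$-algebra $\g$ has the homology of the symmetric algebra on $\g$. The key observation is that the cokernel of Quillen's map $\CC(\g)\longrightarrow BU(\g)$ is the cone of an isomorphism. After that, the only homology to be computed is that of a sphere. The proof uses neither Koszul duality for operads nor the classical Poincar\'e--Birkhoff--Witt theorem, which it recovers.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

In characteristic zero, the Poincar\'e--Birkhoff--Witt theorem says that symmetrization identifies the symmetric algebra on a Lie algebra with its universal envelope. Lada and Markl~\cite{LM} extended the definition of the envelope to homotopy algebras. Antisymmetrizing the operations of an $A_\infty$-algebra $A$ gives an $L_\infty$-algebra $A^\circ$. This functor is restriction along a map of dg operads $f:\hLie\longrightarrow\hAss$, so it has a left adjoint $U=f_!$.

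Baranovsky~\cite{Bar} and Moreno-Fern\'andez~\cite{MF} later built smaller envelopes, supported on the symmetric algebra $S(\g)$, by transfer from the cobar construction $\Omega\CC(\g)$. Khoroshkin and Tamaroff~\cite{KT} reconciled the three constructions by proving a derived PBW theorem for $U$. The purpose of this note is to give a simpler proof of it. The following statement contains \cite[Theorem~2.1]{KT} and the theorem in the introduction of~\cite{KT}.

\begin{theorem*}
Let $\g$ be any $L_\infty$-algebra.
\begin{enumerate}
\item Symmetrization is a quasi-isomorphism $\sigma:S(\g)\longrightarrow U(\g)$, natural for strict morphisms. In particular, $S(\g)\cong HU(\g)$ if $\g$ is minimal.
\item The morphism $f:\hLie\longrightarrow\hAss$ is almost-free and derived PBW.
\item If $\g$ is minimal, then $S(\g)$ has a minimal $A_\infty$-structure for which $\sigma$ extends to an $A_\infty$-quasi-isomorphism and the inclusion $\g\longrightarrow S(\g)^\circ$ is strict.
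\end{enumerate}
\end{theorem*}

The proof in~\cite{KT} goes through the Poisson operad. It starts from the operadic form of the classical PBW theorem and perturbs the Koszul resolution of the Poisson operad, using a theorem of Dotsenko. It identifies the result with $\hAss$ by uniqueness of minimal models, and finishes with a distributive law and a spectral sequence. As an application it obtains a conjecture of Moreno-Fern\'andez: the map $q:\CC(\g)\longrightarrow BU(\g)$, which for the classical envelope goes back to Quillen~\cite{Q}, is a quasi-isomorphism.

We argue in the opposite direction. Once the differential is forgotten, the operations of $U(\g)$ are subject only to their prescribed values on symmetric tensors of $s\g$. Hence every element of $U(\g)/\g$ is a sum of products in exactly one way, modulo those tensors. This says that the cokernel of $q$ is the cone of an isomorphism, so the conjecture comes first. Part~(1) then follows from the homology of a sphere and the five lemma, and parts~(2) and~(3) are short consequences of~(1). The homotopy transfer theorem is used for~(3) only, as it is in~\cite{KT}.

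\medskip
\textbf{Structure.} Section~\ref{sec:pbw} proves part~(1) and compares the argument with earlier ones. Section~\ref{sec:app} proves parts~(2) and~(3) and recovers the comparison of envelopes. The general criterion of \cite[Theorem~1.1]{KT}, that almost-free morphisms are derived PBW, is not used. As literally stated it is false: the appendix proves it under two additional hypotheses and shows that neither can be dropped.

\medskip
\textbf{Notation and conventions.} The ground field $\kk$ has characteristic zero. Complexes are homologically graded, with no boundedness or finiteness assumptions, and a map and its suspension have the same name. Algebras have no unit, so $S(V)=\bigoplus_{p\geqslant1}S^p(V)$; the unital statements follow by adjoining $\kk$. For operads we follow~\cite{LV}. Statements in \cite{Bar,KT,MF} are quoted from the arXiv versions.

Filtrations are increasing and exhaustive, with $F_0=0$. A filtered chain map is then a quasi-isomorphism whenever its associated graded map is one, by the five lemma and passage to the union.

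\section{The derived PBW property of the envelope}\label{sec:pbw}

We first fix the definitions. An $A_\infty$-structure on $A$ is a differential on the tensor coalgebra $BA=\bigoplus_{n\geqslant1}(sA)^{\otimes n}$. It is given by components $b_n:(sA)^{\otimes n}\longrightarrow sA$ of degree $-1$. Let $\CC_n(\g)\subseteq(s\g)^{\otimes n}$ be the space of symmetric tensors. An $L_\infty$-structure on $\g$ is a differential on the coalgebra $\CC(\g)=\bigoplus_{n\geqslant1}\CC_n(\g)$, given by components $\ell_n:\CC_n(\g)\longrightarrow s\g$. A structure of either kind is \new{minimal} if its first component vanishes, and $\g$ is \new{abelian} if $\ell_n=0$ for $n\geqslant2$.

In these terms, $A^\circ$ is obtained by restricting each $b_n$ to symmetric tensors. A \new{strict morphism} $\varphi:\g\longrightarrow A^\circ$ is thus a chain map such that
\begin{equation}\label{eq:strict}
b_n\varphi^{\otimes n}=\varphi\,\ell_n\quad\text{on }\CC_n(\g),\qquad n\geqslant2.
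\end{equation}
Its tensor powers form a map of dg coalgebras $\CC(\g)\longrightarrow BA$.

The \new{universal envelope} $U(\g)=\hAss\circ_{\hLie}\g$ is the free $A_\infty$-algebra on the complex $\g$, modulo the relations~\eqref{eq:strict}. The canonical strict morphism $\g\longrightarrow U(\g)^\circ$ gives the \new{Quillen map} $q:\CC(\g)\longrightarrow BU(\g)$. The \new{symmetrization map} is
\begin{equation}\label{eq:sym}
\sigma:S(\g)\longrightarrow U(\g),\qquad
x_1\cdots x_p\longmapsto\frac1{p!}\sum_{\tau\in\Sigma_p}
\pm\bigl(\cdots(x_{\tau(1)}x_{\tau(2)})\cdots\bigr)x_{\tau(p)},
\end{equation}
where the signs are Koszul signs and the product is the binary product of $U(\g)$. That product is a chain map, so $\sigma$ is a chain map. It is natural for strict morphisms.

Let $F_pU(\g)$ be the span of all iterated operations on at most $p$ elements of $\g$. This is a subcomplex, being the image of $\bigoplus_{n\leqslant p}\hAss(n)\otimes\g^{\otimes n}$, and $\gr U(\g)$ is an $A_\infty$-algebra. Throughout, $\ab$ denotes the abelian algebra with the same underlying complex as $\g$. The relations of $U(\ab)$ are homogeneous, so this $A_\infty$-algebra is graded by the number of inputs, which we call the \new{weight}.

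\begin{lemma}\label{lem:normal}
The map $\g\longrightarrow U(\g)$ is injective, and the operations $b_n$ induce a bijection
\[
\bar b:\bigoplus_{n\geqslant2}(sU(\g))^{\otimes n}/\CC_n(\g)\longrightarrow sU(\g)/s\g .
\]
Moreover, the identity of $\g$ extends to an isomorphism $U(\ab)\longrightarrow\gr U(\g)$ of $A_\infty$-algebras.
\end{lemma}

\begin{proof}
Without its differential, $\hAss$ is a free operad. So the graded space $sU(\g)$ is generated by $s\g$ under operations $b_2,b_3,\ldots$ subject to~\eqref{eq:strict} and to nothing else. We construct the object with this presentation directly.

Put $N_1=s\g$. For $p\geqslant2$, define recursively
\[
D_p=\bigoplus_{\substack{k\geqslant2\\ p_1+\cdots+p_k=p}}N_{p_1}\otimes\cdots\otimes N_{p_k}
=\CC_p(\g)\oplus R_p,\qquad N_p=s^{-1}R_p,
\]
where $R_p$ is any graded complement in $D_p$ to $\CC_p(\g)\subseteq N_1^{\otimes p}$. These spaces do not depend on the brackets of $\g$. Let $N=\bigoplus_{p\geqslant1}N_p$, so that $\bigoplus_{n\geqslant2}N^{\otimes n}=\bigoplus_{p\geqslant2}D_p$. Define the operations $b=(b_n)_{n\geqslant2}$ of $N$ by
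\begin{equation}\label{eq:rule}
b=\ell_p:\CC_p(\g)\longrightarrow N_1,\qquad b=s^{-1}:R_p\longrightarrow N_p .
\end{equation}

Let $M$ be a graded space with operations $b_n$, and let $\varphi:s\g\longrightarrow M$ satisfy~\eqref{eq:strict}. Any linear extension $\Phi:N\longrightarrow M$ of $\varphi$ commutes with the operations on $\CC_p(\g)$. Requiring it to commute with them on $R_p$ is the same as defining $\Phi$ on $N_p$ from its values on $N_1,\ldots,N_{p-1}$. Thus exactly one extension is a morphism, and $N=sU(\g)$. The first two claims now follow from~\eqref{eq:rule}, since $\bar b$ is the sum of the maps $s^{-1}:R_p\longrightarrow N_p$.

By~\eqref{eq:rule} and induction, $sF_pU(\g)=N_1\oplus\cdots\oplus N_p$. The operations of $\gr U(\g)$ are therefore given by~\eqref{eq:rule} with $\ell_p$ replaced by zero. Hence $\ab\longrightarrow(\gr U(\g))^\circ$ is strict, and the induced map of $A_\infty$-algebras $U(\ab)\longrightarrow\gr U(\g)$ is the identity of $N$.
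\end{proof}

\begin{lemma}\label{lem:cone}
For every $L_\infty$-algebra $\g$, the map $q:\CC(\g)\longrightarrow BU(\g)$ is an injective quasi-isomorphism.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:normal}, $q$ is injective. Its cokernel is
\[
sU(\g)/s\g\ \oplus\ \bigoplus_{n\geqslant2}(sU(\g))^{\otimes n}/\CC_n(\g).
\]
The first summand is a subcomplex, and the component of the bar differential from the second summand to the first is $\bar b$. The cokernel is therefore the cone of an isomorphism, so it is acyclic.
\end{proof}

The next lemma is the classical computation of $\operatorname{Tor}$ over a symmetric algebra. We include its proof.

\begin{lemma}\label{lem:sphere}
For abelian $\ab$, the inclusion $\CC(\ab)\longrightarrow BS(\ab)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
The weight $p$ part of $BS(\ab)$ is $X_p\otimes_{\Sigma_p}\ab^{\otimes p}$. Here $X_p$ has as a basis in degree $k$ the ordered partitions $[I_1|\cdots|I_k]$ of $\{1,\ldots,p\}$ into non-empty blocks, and its differential merges adjacent blocks with alternating signs. Send such a partition to the flag
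\[
I_1\subset I_1\cup I_2\subset\cdots\subset I_1\cup\cdots\cup I_{k-1}.
\]
Up to a shift by two, this identifies $X_p$ with the augmented chain complex of the barycentric subdivision of the sphere $\partial\Delta^{p-1}$. So $H(X_p)$ is one-dimensional and lies in the top degree $p$. It is spanned by the cycle $z=\sum_\tau\sgn(\tau)[\tau(1)|\cdots|\tau(p)]$. In characteristic zero the functor $-\otimes_{\Sigma_p}\ab^{\otimes p}$ preserves quasi-isomorphisms, and it takes $\kk z\subseteq X_p$ to the inclusion of $\CC_p(\ab)$.
\end{proof}

\begin{theorem}\label{thm:main}
For every $L_\infty$-algebra $\g$, the map $\sigma:S(\g)\longrightarrow U(\g)$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
We treat $\ab$ first, and then $\g$.

\smallskip
\textbf{Step 1.} Since $S(\ab)$ is a commutative dg algebra, the inclusion $\ab\longrightarrow S(\ab)^\circ$ is strict. It induces a weight-preserving map of $A_\infty$-algebras $\pi:U(\ab)\longrightarrow S(\ab)$ with $\pi\sigma=1$. Consider
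\[
\CC(\ab)\xrightarrow{\ q\ }BU(\ab)\xrightarrow{\ B\pi\ }BS(\ab).
\]
The first map and the composite are quasi-isomorphisms by Lemmas~\ref{lem:cone} and~\ref{lem:sphere}, so $B\pi$ is one too.

Suppose by induction that $\pi$ is a quasi-isomorphism in weights less than $p$. In the weight $p$ part of each bar construction, the tensors of length one form a subcomplex. Filter the quotients by length. On their graded pieces $B\pi$ induces the weight $p$ parts of the maps $\pi^{\otimes k}$ with $k\geqslant2$. Every factor here has weight less than $p$, so these are quasi-isomorphisms by the K\"unneth formula. Thus $B\pi$ is a quasi-isomorphism on the quotients, and hence on the subcomplexes, where it is the weight $p$ part of $\pi$. It follows that $\pi$ is a quasi-isomorphism, and so is its section $\sigma$.

\smallskip
\textbf{Step 2.} Filter $S(\g)$ by polynomial degree and $U(\g)$ by the $F_pU(\g)$. Then $\sigma$ is a filtered map. By Lemma~\ref{lem:normal}, its associated graded map is the symmetrization map of $\ab$, which is a quasi-isomorphism by Step~1.
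\end{proof}

Write $\Ucl$ for the classical envelope of a graded Lie algebra. The following corollary contains the classical PBW theorem, as the case where $\g$ is a Lie algebra.

\begin{cor}\label{cor:classical}
The natural maps $S(H\g)\longrightarrow\Ucl(H\g)\longrightarrow HU(\g)$ are bijective.
\end{cor}

\begin{proof}
The first map is symmetrization. It is onto because the factors of a monomial can be permuted modulo shorter monomials. Under the K\"unneth isomorphism $S(H\g)=HS(\g)$, the composite is the bijection $H\sigma$.
\end{proof}

\textbf{Relation to earlier work.} Deducing a PBW theorem from the Koszul property of the symmetric algebra by a filtration is an idea found in Polishchuk and Positselski~\cite{PP}. Baranovsky~\cite{Bar} applies a perturbative version of it to $\Omega\CC(\g)$, and his computation with permutahedra is dual to Lemma~\ref{lem:sphere}. Getzler~\cite{Get} makes the resulting contraction explicit. Antol\'in-Camarena, Brantner and Heuts~\cite{ABH} prove a PBW theorem for spectral Lie algebras through a relation between $E_n$-operads. These results concern envelopes other than the strict left adjoint $U$, and a further comparison is needed to reach it. The ingredient we add is Lemma~\ref{lem:cone} with its direct proof. It is a relative form of the familiar contraction of the bar construction of a free algebra onto its generators.

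\section{Applications}\label{sec:app}

\subsection{The morphism \texorpdfstring{$\hLie\longrightarrow\hAss$}{from homotopy Lie to homotopy associative}}

We recall two definitions from~\cite{KT}. Let $f:P\longrightarrow Q$ be a map of dg operads, so that $f_!X=Q\circ_PX$. It is \new{derived PBW} if the natural map $(Hf)_!(HX)\longrightarrow H(f_!X)$ is an isomorphism for every $P$-algebra $X$. It is \new{almost-free} if the right $P$-module $Q$ has a filtration such that $\gr Q$ is chain homotopy equivalent to a free module $T\circ P$, where $T$ has zero differential.

As in~\cite{DT}, we pass from algebras to modules by evaluating on free algebras. A map of dg $\Sigma$-modules is an isomorphism, or a quasi-isomorphism, if its value on every vector space $E$ is one. Indeed, its arity $n$ component is the multilinear part of its value on $\kk^n$.

\begin{theorem}\label{thm:operad}
The morphism $f:\hLie\longrightarrow\hAss$ is derived PBW, and it is almost-free with $T=\Com$.
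\end{theorem}

\begin{proof}
Write $P=\hLie$ and $Q=\hAss$, and note that $U(P(E))=Q(E)$. Formula~\eqref{eq:sym} defines a map of dg $\Sigma$-modules $\Com\longrightarrow Q$, hence a map of right modules $j:\Com\circ P\longrightarrow Q$ with $j\circ_P\g=\sigma$. Theorem~\ref{thm:main} for $\g=P(E)$ shows that $j$ is a quasi-isomorphism. Thus $HQ\cong\Com\circ HP$ as right $HP$-modules, and $(Hf)_!(H\g)\cong S(H\g)$ for every $\g$. Under this identification the natural map to $HU(\g)$ is $H\sigma$, so $f$ is derived PBW.

Let $F_pQ$ be the right $P$-submodule generated by $Q(1),\ldots,Q(p)$, and put $K(p)=Q(p)/(F_{p-1}Q)(p)$. By the definitions, $(F_pQ)(E)=F_pU(P(E))$, and $K(\ab)=U(\ab)$ for every abelian $\ab$. The action of $P$ gives a map of dg right modules $K\circ P\longrightarrow\gr Q$. Its value on $E$ is the isomorphism $U(\ab)\longrightarrow\gr U(\g)$ of Lemma~\ref{lem:normal} for $\g=P(E)$, so it is an isomorphism. The map $\Com\longrightarrow K$ is a quasi-isomorphism by the abelian case of Theorem~\ref{thm:main}, hence an equivariant chain homotopy equivalence by Maschke's theorem. Applying $-\circ P$ gives $\Com\circ P\simeq\gr Q$.
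\end{proof}

\subsection{Minimal models of the universal envelope}

We use the homotopy transfer theorem in its recursive form; see \cite{Kad,Markl} and \cite[Section~1.1]{MF}. Let $A$ be an $A_\infty$-algebra, and let $i:sM\longrightarrow sA$ be a quasi-isomorphism from a complex with zero differential. Over a field there are a chain map $r$ and a homotopy $h$ with
\[
ri=1,\qquad ir-1=b_1h+hb_1,\qquad hi=0,\qquad rh=0,\qquad h^2=0.
\]
Put $J_1=i$ and, for $n\geqslant2$,
\[
\lambda_n=\sum_{\substack{k\geqslant2\\ n_1+\cdots+n_k=n}}b_k(J_{n_1}\otimes\cdots\otimes J_{n_k}),
\qquad b'_n=r\lambda_n,\qquad J_n=h\lambda_n .
\]
The theorem states that the $b'_n$ form a minimal $A_\infty$-structure on $M$, and that the $J_n$ form an $A_\infty$-quasi-isomorphism $M\longrightarrow A$. The induction in the next proof is a special case of \cite[Lemma~2.2]{MF}.

\begin{theorem}\label{thm:minimal}
Let $\g$ be minimal. Then $S(\g)$ has a minimal $A_\infty$-structure for which $\sigma$ extends to an $A_\infty$-quasi-isomorphism and the inclusion $\g\longrightarrow S(\g)^\circ$ is strict.
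\end{theorem}

\begin{proof}
By Theorem~\ref{thm:main} we may transfer along $i=\sigma$. We show by induction on $n\geqslant2$ that $b'_n=\ell_n$ and $J_n=0$ on $\CC_n(\g)$. A symmetric tensor lies in $\CC_{n_1}(\g)\otimes\cdots\otimes\CC_{n_k}(\g)$ whenever $n_1+\cdots+n_k=n$. By the induction hypothesis it is killed by every term of $\lambda_n$ in which some $n_j\geqslant2$. On $\CC_n(\g)$ we therefore have $\lambda_n=b_n\sigma^{\otimes n}=\sigma\ell_n$, by~\eqref{eq:strict}. Hence $b'_n=r\sigma\ell_n=\ell_n$ and $J_n=h\sigma\ell_n=0$ there.
\end{proof}

This completes the proof of the theorem in the introduction. The comparison of envelopes now follows by the argument of \cite[Theorem~2.3]{KT}.

\begin{cor}
Let $\g\longrightarrow A^\circ$ be a strict morphism inducing an isomorphism $\Ucl(H\g)\longrightarrow HA$. Then the adjoint map $U(\g)\longrightarrow A$ is a quasi-isomorphism. For minimal $\g$, this applies to the envelopes of Baranovsky and of Moreno-Fern\'andez.
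\end{cor}

\begin{proof}
The given isomorphism factors through $HU(\g)$, so Corollary~\ref{cor:classical} applies. The two envelopes satisfy the hypothesis by \cite[Theorem~2(v),\,(vii)]{Bar} and by \cite[Theorem~2.1]{MF} and its proof.
\end{proof}

\subsection{The Quillen map as a weak equivalence}

A map of conilpotent dg coalgebras is an \new{acyclic cofibration} if it is injective and its cobar construction is a quasi-isomorphism. Lemma~\ref{lem:cone} gives this stronger property too, as asserted in \cite[Theorem~2.2]{KT}.

\begin{cor}
For every $\g$, the map $q:\CC(\g)\longrightarrow BU(\g)$ is an acyclic cofibration.
\end{cor}

\begin{proof}
Filter both cobar constructions by the total number of inputs from $\g$. By Lemma~\ref{lem:normal}, this reduces the claim to $\ab$. In each weight, the number of cobar factors then gives a finite filtration. On its graded pieces $\Omega q$ induces the parts of that weight in the tensor powers of $q$, and these are quasi-isomorphisms by Lemma~\ref{lem:cone}.
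\end{proof}

\section{Further directions}

Lemmas~\ref{lem:normal} and~\ref{lem:cone} rest on the fact that $f$ is the cobar construction of an inclusion of cooperads. The symmetric algebra enters only with Lemma~\ref{lem:sphere}. For other morphisms of Koszul operads with the PBW property, one may ask which complexes take the place of the spheres $X_p$, and whether their homology can be computed as directly.

\appendix
\section{Almost-free morphisms in general}

Theorem~1.1 of~\cite{KT} asserts that every almost-free morphism is derived PBW, with $Hf_!\cong TH$. Its proof treats the basis $T$ of $\gr Q$ as a basis of $HQ$, and exchanges $\gr$ with $-\circ_PX$. Neither step follows from the definition. With a hypothesis for each, the argument of~\cite{KT} takes the following short form.

\begin{theorem}
Let $f:P\longrightarrow Q$ be almost-free, with $T=\bigoplus_pT_p$ and chain homotopy equivalences of right modules $T_p\circ P\longrightarrow\gr_pQ$. Suppose that
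\begin{enumerate}
\item[(a)] each map $T_p\longrightarrow\gr_pQ$ lifts equivariantly to the cycles of $F_pQ$, and
\item[(b)] the maps $F_{p-1}Q\circ_PX\longrightarrow F_pQ\circ_PX$ are injective for every $P$-algebra $X$.
\end{enumerate}
Then $f$ is derived PBW, and $H(f_!X)\cong T(HX)$ naturally in $X$.
\end{theorem}

\begin{proof}
The lifts give a filtered map $j:T\circ P\longrightarrow Q$ for which $\gr j$ is a chain homotopy equivalence. So $j$ is a quasi-isomorphism, $HQ\cong T\circ HP$, and $(Hf)_!(HX)\cong T(HX)$. The functor $-\circ_PX$ preserves colimits and chain homotopies. By~(b), the map $j\circ_PX:T(X)\longrightarrow f_!X$ is thus filtered with associated graded map $(\gr j)\circ_PX$, and so it is a quasi-isomorphism. On homology it is the natural map $(Hf)_!(HX)\longrightarrow H(f_!X)$.
\end{proof}

Hypothesis~(b) holds, for instance, if the filtration splits after forgetting differentials. To see that neither hypothesis can be dropped, regard unital dg algebras as operads concentrated in arity one. Take $P=\kk[x]$ with $x$ of degree zero, and $X=P/(x)=\kk$.

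\medskip
\textbf{Without (a).} Let $Q=P\oplus Py$, where $|y|=1$, $y^2=0$ and $dy=x$. For the filtration $P\subset Q$, the module $\gr Q$ is free on the cycles $1$ and $y$. So $f$ is almost-free, and (b) holds. Since $HQ=\kk$, we have $(Hf)_!(HX)=\kk$. But $H(f_!X)=\kk\oplus\kk y$, so $f$ is not derived PBW.

\medskip
\textbf{Without (b).} Let $M$ be the acyclic complex $P\xrightarrow{x}P\longrightarrow\kk$, and let $Q=P\oplus M$ be the square-zero extension. The subcomplex $M'=(P\longrightarrow xP)$ and the quotient $M/M'=(\kk\longrightarrow\kk)$ are both contractible over $P$. So the filtration $P\subset P\oplus M'\subset Q$ makes $f$ almost-free with basis $1$, and (a) holds. Since $HQ=P$, we again have $(Hf)_!(HX)=\kk$. But $f_!X=\kk\oplus(\kk\xrightarrow{0}\kk\xrightarrow{1}\kk)$ has two-dimensional homology, so $f$ is not derived PBW.

\end{document}
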